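\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\HoTT}{\textbf{HoTT}}
\newcommand{\TCTT}{\textbf{TCTT}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\Vn}{\mathsf{V}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Pfin}{\mathsf{P_{fin}}}
\newcommand{\Ptwo}{\mathsf{P}_2}
\newcommand{\Pow}{\mathsf{P}}
\newcommand{\tot}{\mathsf{tot}}
\newcommand{\Coalg}{\mathsf{Coalg}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\refl}{\mathsf{refl}}
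\newcommand{\nxt}{\mathsf{next}}
\newcommand{\unfold}{\mathsf{unfold}}
\newcommand{\later}{{\triangleright}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Nd}{\mathcal{N}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\rep}[1]{\underline{#1}}

\title{Bisimulation as path type without guards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To reason about processes in type theory, one needs a coinductive type of processes whose equality is bisimilarity. M{\o}gelberg and Veltri proved that bisimilarity is equivalent to path equality for final \emph{guarded} coalgebras, in an extension of cubical type theory.

This paper studies the same problem in homotopy type theory, with no guards or clocks. We prove the equivalence for every final coalgebra of every functor, and characterise the coalgebras on which path equality is the final bisimulation. The only hypothesis left is that the final coalgebra exists. We show that this hypothesis cannot be removed, even for finitely branching transition systems. There is a model of homotopy type theory, with W-types and pushouts, in which the finite powerset functor has no final coalgebra in any universe. The same holds for finite bags and for the powerset functor restricted to small subsets. These results answer questions of Gylterud, Stenholm and Veltri.
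\end{abstract}

\section{Introduction}

The behaviours of a class of non-terminating systems are described by the final coalgebra of a functor. For finitely branching labelled transition systems, the functor is $\Pfin(A\times -)$, where $\Pfin$ is the finite powerset. Using this description in type theory raises two problems. The final coalgebra must be constructed, and its path types must be shown equivalent to the types of bisimilarity proofs.

M{\o}gelberg and Veltri~\cite{MV19} solved both problems for functors of the form $F\circ\later$, where $\later$ is the delay modality of their Ticked Cubical Type Theory (\TCTT). Their stated goal was the corresponding result for coinductive types. Kristensen, M{\o}gelberg and Vezzosi~\cite{KMV22} reached it for transition systems by adding clocks and a new induction principle to the type theory. Gylterud, Stenholm and Veltri~\cite{GSV26} obtained the equivalence in ordinary homotopy type theory (\HoTT) for polynomial functors. They leave open whether the results of~\cite{MV19,KMV22} can be reproduced in \HoTT. They also ask whether the powerset functor restricted to small subsets has a final coalgebra in the absence of propositional resizing.

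In this paper we show that the two problems have opposite answers. The description of path types holds in general: on any final coalgebra of any functor, path equality is the final bisimulation (Corollary~\ref{cor:final}). The functor need not be guarded, polynomial or set-valued, and its laws need not satisfy any coherence conditions. In fact, path equality is the final bisimulation on a coalgebra exactly when that coalgebra receives at most one map from each other coalgebra (Theorem~\ref{thm:simple}). The theorem of~\cite{MV19} is the instance for $F\circ\later$.

The construction of the final coalgebra, on the other hand, cannot be carried out in \HoTT. We give a model in which no functor that can form unordered pairs has a final coalgebra, at any universe level (Theorem~\ref{thm:model}). This covers finite powersets, labelled transition systems and finite bags. The restricted powerset has no final coalgebra in the model either.

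The obstruction is one of size. Equality in a final coalgebra is a small proposition, so a final coalgebra makes bisimilarity small on every transition system. In our model there is a decidable transition system, with at most two successors per state, that has no greatest small bisimulation. The model consists of sheaves on a site of trees tagged with ordinals. A sheaf counts as small if it is unable to distinguish sufficiently large ordinal tags from certain tags that can be passed down the tree forever. The main work is to show that the type formers preserve this property.

\subsection{Related work}

The coinduction principle for set functors is classical~\cite{AM89,Rut00}. Ahrens, Capriotti and Spadotti~\cite{ACS15} construct M-types in \HoTT\ and prove that bisimilar elements are equal. Gylterud et al.~\cite[Section~2]{GSV26} observe that the identity is final among \emph{spans} of coalgebras over a final coalgebra. For polynomial functors they compare spans with relations, and deduce that the path types of an M-type form an indexed M-type. Section~\ref{sec:coalg} follows their strategy. What is new there is the comparison for arbitrary functors, whose coalgebras need not form even a wild category. The model is the more substantial contribution of this paper.

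Veltri~\cite{Vel21} constructs the final coalgebra of $\Pfin$ as a quotient using the axiom of choice, and shows that Worrell's construction requires classical principles. Joram and Veltri~\cite{JV23} make a similar study of bags. These results concern particular constructions, whereas Theorem~\ref{thm:model} excludes every construction in \HoTT. Final coalgebras can also be obtained from resizing~\cite{GSV26}, and, for functors commuting with the relevant quantifier, from clocks~\cite{KMV22,Mog25} or sizes~\cite{LOB26}. Resizing is known to fail in some models~\cite{Uem19}, but this alone does not decide whether these coalgebras exist.

The model uses several older ideas. Ordinal tags and retagging come from Steel's forcing~\cite{Ste78}. Restricting to objects that ignore information beyond some ordinal is similar to Lubarsky's Kripke models of constructive set theory~\cite{Lub05}. Our encoding of disjunction by bisimilarity is the defender's forcing technique of Jan\v{c}ar and Srba~\cite{JS08}.

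\subsection{Overview}

Section~\ref{sec:hott} fixes the type theory. Section~\ref{sec:coalg} proves the equivalence of bisimilarity and path equality. Section~\ref{sec:lts} shows that final coalgebras for transition systems yield a certain greatest fixed point. Section~\ref{sec:sem} constructs a model in which this fixed point does not exist, and Section~\ref{sec:conclusion} concludes.

\section{Homotopy type theory}
\label{sec:hott}

By \HoTT\ we mean intensional Martin-L\"of type theory with $\Pi$ types (with $\eta$ and function extensionality), $\Sigma$ types, identity types, a unit type, finite sums, natural numbers, and univalent Tarski universes $\Un_0,\Un_1,\dots$ closed under these. The universe $\Un_{n+1}$ contains $\Un_n$ and all of its types. We assume as axioms that each universe has W-types and pushouts, with elimination into all universes and computation rules up to path. Truncations and set quotients are then definable~\cite{Rij17}. Neither choice nor resizing is assumed.

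We use the notation of~\cite{MV19}. Path types are written $\Path_X\,x\,y$ or $x\equiv y$, composition of paths is $p;q$, and $\exists$ and $\vee$ are truncated. The letter $\Un$ stands for any one of the universes, its types are called \emph{small}, and $\Prop$ is the type of propositions in $\Un$. Basic facts from~\cite{hott} are used without comment.

The \emph{finite powerset} $\Pfin X$ is the free join semilattice on $X$~\cite{FGGW18}, and can be constructed as a set quotient of lists. Finite subsets with the same members are equal, and $z\in\Pfin k\,u$ holds if and only if $\exists x\in u.\,k\,x\equiv z$~\cite[Section~4]{MV19}. For $R:X\to X\to\Prop$ and $u,v:\Pfin X$, put
\[
\widehat R\,u\,v=(\Pi x\in u.\,\exists y\in v.\,R\,x\,y)\times(\Pi y\in v.\,\exists x\in u.\,R\,x\,y).
\]
If $\ker k$ denotes the relation $\|k\,x\equiv k\,y\|$, these two facts give
\begin{equation}\label{eq:ker}
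(\Pfin k\,u\equiv\Pfin k\,v)\;\leftrightarrow\;\widehat{\ker k}\,u\,v .
\end{equation}

\section{Coalgebras}
\label{sec:coalg}

The arguments of this section use path induction only with its computation rule up to path. They are therefore also valid in cubical type theory~\cite{CCHM18} and in \TCTT.

As in~\cite{MV19}, a \emph{functor} is a map $F:\Un\to\Un$ with an action on functions and families of paths
\[
F\,\id\,t\equiv t,\qquad c_{k,n}\,t:Fk\,(Fn\,t)\equiv F(k\circ n)\,t .
\]
Nothing is assumed about these paths. A \emph{coalgebra} is a type $X:\Un$ with a map $f:X\to FX$. The type of coalgebra maps from $(Y,g)$ to $(X,f)$ is
\[
\Coalg(Y,X)=\Sigma k:Y\to X.\,\Pi y:Y.\,Fk\,(g\,y)\equiv f\,(k\,y).
\]
The first functor law provides identity maps. The composite of $(k,\alpha):\Coalg(Y,X)$ with a coalgebra map $(n,\gamma)$ from $(Z,h)$ to $(Y,g)$ is
\begin{equation}\label{eq:comp}
(k,\alpha)\circ(n,\gamma)=\bigl(k\circ n,\ \lambda z.\,(c_{k,n}(h\,z))^{-1};\ap_{Fk}(\gamma\,z);\alpha\,(n\,z)\bigr).
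\end{equation}
We will not need this operation to be associative or unital. A coalgebra $X$ is \emph{final} if $\Coalg(Y,X)$ is contractible for all coalgebras $Y$. Following~\cite{GSV26}, it is \emph{simple} if these types are all propositions.

\begin{lemma}\label{lem:post}
If $(k,\alpha):\Coalg(Y,X)$ and $k$ is an equivalence, then composition with $(k,\alpha)$ is an equivalence $\Coalg(Z,Y)\to\Coalg(Z,X)$.
\end{lemma}
\begin{proof}
On first components the map is the equivalence $k\circ-$. On second components it is $\ap_{Fk}$ followed by composition with fixed paths. This is an equivalence because functors preserve equivalences.
\end{proof}

\subsection{Relation lifting}

Fix a coalgebra $(X,f)$. A relation $R:X\to X\to\Un$ has a total space $\tot\,R=\Sigma x\,y:X.\,R\,x\,y$ with projections $\pi_0,\pi_1$ to $X$. The relation lifting of~\cite{HJ98}, in the proof-relevant form of~\cite{MV19}, gives a new relation
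\[
\Phi R\,x\,y=\Sigma t:F(\tot\,R).\,(F\pi_0\,t\equiv f\,x)\times(F\pi_1\,t\equiv f\,y).
\]
Write $R\Rightarrow S$ for $\Pi x\,y.\,R\,x\,y\to S\,x\,y$, and leave the arguments $x,y$ implicit. A map $m:R\Rightarrow S$ induces $n=\tot\,m:\tot\,R\to\tot\,S$, with $\pi_j\circ n=\pi_j$ judgementally. It therefore also induces
\[
\Phi m:\Phi R\Rightarrow\Phi S,\qquad
\Phi m\,(t,p_0,p_1)=\bigl(Fn\,t,\ (c_{\pi_0,n}\,t);p_0,\ (c_{\pi_1,n}\,t);p_1\bigr).
\]

A \emph{bisimulation} is a relation $R$ with a map $\rho:R\Rightarrow\Phi R$. The type of maps from $(R,\rho)$ to $(S,\sigma)$ is
\[
\Hom(R,S)=\Sigma m:R\Rightarrow S.\ \Pi (x,y,r):\tot\,R.\ \Phi m\,(\rho\,r)\equiv\sigma\,(m\,r).
\]
The bisimulation $S$ is \emph{final} if $\Hom(R,S)$ is contractible for every bisimulation $R$. This is the universal property of \emph{bisimilarity} as a coinductive family of types.

By currying, a map $\rho:R\Rightarrow\Phi R$ amounts to a coalgebra structure $\tau^R$ on $\tot\,R$ together with coalgebra maps
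\[
\hat\pi^R_j=(\pi_j,\alpha^R_j):\Coalg(\tot\,R,X)\qquad(j=0,1),
\]
where $\rho\,r=(\tau^Rs,\alpha^R_0s,\alpha^R_1s)$ for $s=(x,y,r)$. By univalence, every span $X\leftarrow Y\to X$ of small types is equal to one of the form $(\tot\,R,\pi_0,\pi_1)$. So every span of coalgebra maps comes from a bisimulation. The span of two identity maps gives a bisimulation $\Delta$ whose relation is $\Path_X$. By construction, $\hat\pi^\Delta_0\equiv\hat\pi^\Delta_1$, and the underlying map $\pi_0:\tot\,\Delta\to X$ is an equivalence.

The next proposition extends this correspondence to maps.

\begin{proposition}\label{prop:span}
For all bisimulations $R$ and $S$, the type $\Hom(R,S)$ is equivalent to
\[
\Sigma N:\Coalg(\tot\,R,\tot\,S).\ (\hat\pi^S_0\circ N\equiv\hat\pi^R_0)\times(\hat\pi^S_1\circ N\equiv\hat\pi^R_1).
\]
\end{proposition}
\begin{proof}
Write $N=(n,\gamma)$. A path $\hat\pi^S_j\circ N\equiv\hat\pi^R_j$ consists of a path $\pi_j\circ n\equiv\pi_j$ and a path over it between the second components. The displayed type is thus a dependent sum over
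\[
K=\Sigma n:\tot\,R\to\tot\,S.\ (\pi_0\circ n\equiv\pi_0)\times(\pi_1\circ n\equiv\pi_1).
\]
Maps over $X\times X$ are the same as fibrewise maps, so $m\mapsto(\tot\,m,\refl,\refl)$ is an equivalence from $R\Rightarrow S$ to $K$. It remains to compare the fibres over each $m$.

Put $n=\tot\,m$. By (\ref{eq:comp}) and function extensionality, an element of the fibre of the displayed type gives, for each $s=(x,y,r)$, a path $\gamma\,s:Fn\,(\tau^Rs)\equiv\tau^S(n\,s)$ and paths
\[
(c_{\pi_j,n}(\tau^Rs))^{-1};\ap_{F\pi_j}(\gamma\,s);\alpha^S_j(n\,s)\equiv\alpha^R_js\qquad(j=0,1).
\]
The latter types are equivalent to
\[
\ap_{F\pi_j}(\gamma\,s);\alpha^S_j(n\,s)\equiv c_{\pi_j,n}(\tau^Rs);\alpha^R_js\qquad(j=0,1).
\]
By the description of paths in $\Sigma$ types, these data are exactly a path in $\Phi S\,x\,y$ from $\Phi m\,(\rho\,r)$ to $\sigma\,(m\,r)$.
\end{proof}

\subsection{Bisimulation for final coalgebras}

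\begin{theorem}\label{thm:simple}
Let $F$ be any functor. A coalgebra $(X,f)$ is simple if and only if $\Delta$ is a final bisimulation on it. In that case, for every final bisimulation $S$, the unique map from $\Delta$ to $S$ is a family of equivalences $(x\equiv y)\to S\,x\,y$.
\end{theorem}
\begin{proof}
Suppose $X$ is simple. The two path types in Proposition~\ref{prop:span} are then contractible, so for all bisimulations $R$ and $S$
\begin{equation}\label{eq:hom}
\Hom(R,S)\simeq\Coalg(\tot\,R,\tot\,S).
\end{equation}
With Lemma~\ref{lem:post} this gives $\Hom(R,\Delta)\simeq\Coalg(\tot\,R,X)$. The last type is a proposition and contains $\hat\pi^R_0$. Hence $\Delta$ is final.

Conversely, suppose $\Delta$ is final, and consider two parallel coalgebra maps into $X$. We may assume that they are $\hat\pi^R_0$ and $\hat\pi^R_1$ for a bisimulation $R$. Since $\Hom(R,\Delta)$ is inhabited, Proposition~\ref{prop:span} provides $N$ with
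\[
\hat\pi^R_0\equiv\hat\pi^\Delta_0\circ N\equiv\hat\pi^\Delta_1\circ N\equiv\hat\pi^R_1 .
\]

The last statement needs an argument, since without coherence we cannot assume that maps of bisimulations compose. Let $X$ be simple and $S$ final. Lemma~\ref{lem:post} gives a coalgebra map $X\to\tot\,\Delta$, and (\ref{eq:hom}) gives one $\tot\,\Delta\to\tot\,S$. Let $M$ be their composite. The type $\Coalg(X,X)$ is a proposition, and $\Coalg(\tot\,S,\tot\,S)$ is contractible by (\ref{eq:hom}). So $\hat\pi^S_0\circ M$ and $M\circ\hat\pi^S_0$ are equal to identity maps, and $\pi_0:\tot\,S\to X$ is an equivalence. This means that $\Sigma y.\,S\,x\,y$ is contractible for each $x$. Every family of maps $(x\equiv y)\to S\,x\,y$ is then a family of equivalences.
\end{proof}

\begin{corollary}\label{cor:final}
Let $F$ be any functor with a final coalgebra $\nu F$. Then bisimilarity on $\nu F$ exists, and is equivalent to $\Path_{\nu F}$.
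\end{corollary}
\begin{proof}
Final coalgebras are simple.
\end{proof}

We check that the main theorem of~\cite{MV19} is a special case.

\begin{example}
Work in \TCTT. For $\theta:\later A\to A$, the type $\Sigma a.\,a\equiv\theta(\nxt\,a)$ is contractible. Indeed, the fixed point operator inhabits it. A path between two of its elements $(a,p)$ and $(b,q)$ is an $r:a\equiv b$ with $r\equiv p;\ap_{\theta\circ\nxt}\,r;q^{-1}$. The right hand side is a function of $\nxt\,r$, so the fixed point operator provides such an $r$ as well.

Now consider the functor $F\circ\later$. For this functor, $\Phi m$ depends on $m$ only through $\later(\tot\,m)$, and is a function of $\nxt\,m$. If $\sigma:S\Rightarrow\Phi S$ is a family of equivalences, then
\[
\Hom(R,S)\simeq\Sigma m.\ m\equiv\sigma^{-1}\circ\Phi m\circ\rho
\]
is therefore contractible. Guarded bisimilarity has such a structure~\cite[Section~6.2]{MV19}, so it is a final bisimulation. The same argument shows that the guarded recursive type $X\simeq F(\later X)$ is a final coalgebra in our sense. By Theorem~\ref{thm:simple}, guarded bisimilarity on it is equivalent to path equality.
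\end{example}

\section{Transition systems}
\label{sec:lts}

We turn to the hypothesis of Corollary~\ref{cor:final}. This section derives, within \HoTT, a consequence of the existence of final coalgebras that will be refuted in Section~\ref{sec:sem}.

\subsection{Functors with unordered pairs}

Let $\Ptwo X$ be the subset of $\Pfin X$ consisting of $\varnothing$ and the elements that are merely of the form $\{x,y\}$. This is a subfunctor of $\Pfin$. A \emph{binary system} is a type $X:\Un$ with a map $f:X\to\Ptwo X$. A \emph{propositional bisimulation} on it is a relation $R:X\to X\to\Prop$ such that $R\,x\,y$ implies $\widehat R\,(f\,x)\,(f\,y)$. This is the usual notion for transition systems.

\begin{definition}
A functor $F$ \emph{has unordered pairs} if there are maps $\iota:\Ptwo X\to FX$ for all $X:\Un$, such that $Fk\circ\iota\equiv\iota\circ\Ptwo k$ for all $k$, and $\iota\,u\equiv\iota\,v$ implies $u\equiv v$.
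\end{definition}

\begin{example}\label{ex:pairs}
The functor $\Pfin$ has unordered pairs. So does $\Pfin(A\times-)$ when $A$ has a point $a$, by labelling each transition with $a$. So does the functor of finite bags, that is, the set quotient of lists by permutation. In this case $\iota$ sends $\varnothing$ to the empty bag and $\{x,y\}$ to the bag with entries $x$ and $y$. It is well defined because $\{x,y\}\equiv\{x',y'\}$ implies that the two pairs are merely equal up to order. It is injective because a bag determines its set of members.
\end{example}

We also consider the \emph{restricted powerset} of~\cite{GSV26}, given by $\Pow_\Un V=\Sigma A:\Un.\,(A\hookrightarrow V)$, where $V$ may lie in any universe. A map $V\to\Pow_\Un V$ gives a membership relation on $V$ such that the members of each element form a small type. The operation $\Pow_\Un$ acts on maps by taking images. So a coalgebra map from a binary system $(X,f)$ to $V$ is a \emph{decoration}: a map $d:X\to V$ such that
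\[
z\in d\,x\;\leftrightarrow\;\exists y\in f\,x.\ d\,y\equiv z .
\]
The only property of a final $\Pow_\Un$-coalgebra that we use is that every binary system has exactly one decoration in it.

The following proof uses the quotient argument of Aczel and Mendler~\cite{AM89}.

\begin{proposition}\label{prop:greatest}
Suppose that some functor $F:\Un\to\Un$ with unordered pairs has a final coalgebra, or that $\Pow_\Un$ has one. Then every binary system in $\Un$ has a greatest propositional bisimulation.
\end{proposition}
\begin{proof}
Let $(X,f)$ be a binary system. In the first case, let $d:X\to\nu F$ be the coalgebra map out of $(X,\iota\circ f)$. Then $\iota(\Ptwo d\,(f\,x))\equiv\unfold(d\,x)$, where $\unfold$ is the structure map of $\nu F$. Since $\iota$ is injective, (\ref{eq:ker}) shows that $\ker d$ is a propositional bisimulation. It is small because $\nu F:\Un$.

Let $R$ be any propositional bisimulation, and let $q:X\to X/R$ be the set quotient. Since $R$ is contained in $\ker q$, by (\ref{eq:ker}) the map $\Ptwo q\circ f$ sends related states to equal elements of the set $\Ptwo(X/R)$. It thus induces a binary system on $X/R$ for which $q$ is a coalgebra map, both for $\Ptwo$ and, via $\iota$, for $F$. By finality, $d$ factors through $q$. Hence $R$ is contained in $\ker d$.

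In the second case, let $d$ be the decoration of $X$. Its kernel satisfies the bisimulation condition by the definition of a decoration. A decoration composed with a map of binary systems is a decoration, so $d$ again factors through each $q$. It remains to see that $d\,x\equiv d\,y$ is equivalent to a small type. Extend the system to $X+X\times X$, giving a new state $(x,y)$ the successors $x$ and $y$. The decoration $d'$ of this system extends $d$, by uniqueness. Thus $d\,x$ and $d\,y$ both belong to the type of members of $d'(x,y)$, which is small and embeds in $V$.
\end{proof}

\subsection{Pruned sets of words}

Let $2^*$ be the type of finite binary words and let $T:2^*\to2$ be a decidable set of words. Say that $S:2^*\to\Prop$ is \emph{pruned in $T$} if
\[
S\,u\;\to\;(u\in T)\times(S(u0)\vee S(u1))\qquad\text{for all }u:2^* .
\]
With dependent choice, the greatest such $S$ consists of the words from which an infinite path runs through $T$. In general, the union of all pruned sets is defined by quantifying over $\Un$, and there is no evident reason for it to be small.

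\begin{proposition}\label{prop:pruned}
For every $T:2^*\to2$ there is a binary system $X_T$ with decidable equality such that, if $X_T$ has a greatest propositional bisimulation, then there is a greatest set pruned in $T$.
\end{proposition}
\begin{proof}
Let $X_T$ be generated inductively by constants $a_u,b_u$ for $u:2^*$ and a binary constructor $[-,-]$. Abbreviate $\langle x,y\rangle=[[x,x],[x,y]]$, and define
\begin{align*}
f\,[x,y]&=\{x,y\},\\
f\,a_u&=\begin{cases}\{\langle a_{u0},a_{u1}\rangle,\langle b_{u0},b_{u1}\rangle\}&\text{if }u\in T,\\ \varnothing&\text{otherwise,}\end{cases}\\
f\,b_u&=\{\langle a_{u0},b_{u1}\rangle,\langle b_{u0},a_{u1}\rangle\}.
\end{align*}
Let $\sim$ be the greatest propositional bisimulation. It is an equivalence relation, because equality, converses and truncated composites of propositional bisimulations are propositional bisimulations.

We first show that $\langle x,y\rangle\sim\langle x',y'\rangle$ implies $x\sim x'$ and $y\sim y'$. The state $[x,x]$ is related to $[x',x']$ or to $[x',y']$, and in both cases $x\sim x'$. The state $[x,y]$ is also related to one of these, so $y\sim x'$ or $y\sim y'$. Symmetrically, $y'\sim x$ or $y'\sim y$. In all four cases $y\sim y'$.

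Put $G\,u=(a_u\sim b_u)$, and suppose $G\,u$. Since $b_u$ has a successor, so does $a_u$, and hence $u\in T$. Moreover $\langle a_{u0},a_{u1}\rangle$ is related to a successor of $b_u$, which gives $G(u1)$ or $G(u0)$. So $G$ is pruned in $T$.

Now let $S$ be pruned in $T$. Define $R$ by recursion on states. It relates $[x,y]$ and $[x',y']$ when $R\,x\,x'$ and $R\,y\,y'$. It relates each constant to itself, and relates $a_u$ and $b_u$, in either order, when $S\,u$. It relates no other pairs. This relation is reflexive and symmetric, and the bisimulation condition is immediate except at $(a_u,b_u)$ with $S\,u$. There we have $u\in T$, and $S(u0)$ or $S(u1)$. The successors are matched as follows:
\begin{align*}
\text{if }S(u0):&\qquad R\,\langle a_{u0},a_{u1}\rangle\,\langle b_{u0},a_{u1}\rangle,\qquad R\,\langle b_{u0},b_{u1}\rangle\,\langle a_{u0},b_{u1}\rangle;\\
\text{if }S(u1):&\qquad R\,\langle a_{u0},a_{u1}\rangle\,\langle a_{u0},b_{u1}\rangle,\qquad R\,\langle b_{u0},b_{u1}\rangle\,\langle b_{u0},a_{u1}\rangle.
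\end{align*}
Thus $R$ is contained in $\sim$, and $S$ is contained in $G$.
\end{proof}

\section{Denotational semantics}
\label{sec:sem}

In this section we construct a model of \HoTT\ in which greatest pruned sets fail to exist. The metatheory is ZFC with a proper class of inaccessible cardinals. Presheaves and sheaves take values in spaces, and limits and colimits are those of $\infty$-categories~\cite{HTT}. Fix inaccessible cardinals $\kappa_0<\kappa_1<\cdots$ with supremum $\kappa_\omega$.

\subsection{The site of tagged trees}

We use one binary tree for each universe. The set of \emph{nodes} is $\Nd=\omega\times2^*$. A node $u=(n,w)$ has depth $|w|$ and children $u0=(n,w0)$ and $u1=(n,w1)$. Its set of \emph{tags} $L_u$ is the linear order consisting of $\kappa_n$ followed by a reversed copy of $\kappa_n$:
\[
0<1<\dots<\beta<\cdots\quad\cdots<\infty_\beta<\dots<\infty_1<\infty_0\qquad(\beta<\kappa_n).
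\]
Write $k\prec l$ if $k<l$, or if $k=l=\infty_\beta$ for some $\beta$. A tag $l$ on a node will promise, for each $k\prec l$, that some child has tag at least $k$. Ordinal tags thus decrease when passed to a child, while the tags $\infty_\beta$ can be passed on forever. The tag $0$ promises nothing.

A \emph{condition} is a pair $p=(b,\theta)$. Here $b$ is a clopen subset of the Cantor space $2^\Nd$, and $\theta$ assigns a tag $\theta(u)\in L_u$ to each node, with $\theta(u)=0$ for all but finitely many $u$. A condition thus depends on only finitely many nodes. Put $(b',\theta')\le(b,\theta)$ if $b'\subseteq b$ and $\theta'\ge\theta$ pointwise. The resulting poset $\PP$ has finite meets, given by intersection and pointwise maximum. Let $t(u)$ be the condition $(\{T\mid u\in T\},0)$. Let $s(u,k)$ be the condition with $b=2^\Nd$, tag $k$ at $u$, and tag $0$ elsewhere.

The \emph{basic covers} of $p=(b,\theta)$ are the following finite families:
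\begin{itemize}
\item[(C1)] $(b_1,\theta),\dots,(b_m,\theta)$, whenever $b=b_1\cup\dots\cup b_m$ and $m\ge0$;
\item[(C2)] $p\wedge t(u)$, whenever $\theta(u)>0$;
\item[(C3)] $p\wedge s(u0,k),\ p\wedge s(u1,k)$, whenever $k\prec\theta(u)$.
\end{itemize}
A down-set $Q\subseteq\PP$ \emph{covers $p$ in $m$ steps} if $p\in Q$, or if $m>0$ and $Q$ covers in $m-1$ steps every member of some basic cover of $p$. It \emph{covers} $p$ if it does so in some finite number of steps. The meet of a basic cover of $p$ with any $q\le p$ is a basic cover of $q$, so this defines a Grothendieck topology. Let $\EE$ be the $\infty$-topos of sheaves, and let $\rep p$ be the sheafification of the presheaf represented by $p$. It is a subterminal object of $\EE$.

For a presheaf $A$ and a down-set $Q$, write $A(Q)=\lim_{q\in Q}A(q)$. If $Q$ is generated by $q_1,\dots,q_m$, this is a finite limit:
\begin{equation}\label{eq:cube}
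A(Q)\simeq\lim_{\varnothing\ne I\subseteq\{1,\dots,m\}}A\Bigl(\bigwedge_{i\in I}q_i\Bigr).
\end{equation}
Every covering sieve contains a finitely generated one, and the finitely generated ones are stable under pullback. It therefore suffices to test the sheaf condition on these. By (\ref{eq:cube}), sheaves are closed under filtered colimits of presheaves, and so each $\rep p$ is a compact object of $\EE$.

For $\delta<\kappa_\omega$, define a map $r_\delta$ on the tags of the $n$th tree by
\[
r_\delta(l)=\begin{cases}\delta&\text{if }\delta<\kappa_n\text{ and }\delta\le l\le\infty_\delta,\\ l&\text{otherwise,}\end{cases}
\]
and put $r_\delta(b,\theta)=(b,r_\delta\circ\theta)$. The map $r_\delta:\PP\to\PP$ preserves finite meets. It satisfies $p\le r_\delta p$, and $r_\delta r_\varepsilon=r_\delta$ for $\delta\le\varepsilon$. Its image $\PP_\delta$ has cardinality at most $|\delta|+\aleph_0$.

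The next lemma says that a finite amount of covering raises by only a finite amount the ordinals that can be told apart.

\begin{lemma}[Retagging]\label{lem:retag}
Let $Q$ be a down-set generated by elements of $\PP_\delta$. If $Q$ covers $p$ in $m$ steps and $r_{\delta+m}p=r_{\delta+m}p'$, then $Q$ covers $p'$ in $m$ steps.
\end{lemma}
\begin{proof}
A condition $q$ lies in $Q$ if and only if $r_\delta q$ does, so $p\in Q$ implies $p'\in Q$. By induction on $m$, it is now enough to prove the following. If $r_{\varepsilon+1}p=r_{\varepsilon+1}p'$, then for each basic cover $(p_j)$ of $p$ there is a basic cover $(p'_j)$ of $p'$ with $r_\varepsilon p_j=r_\varepsilon p'_j$.

Write $p=(b,\theta)$ and $p'=(b,\theta')$. For (C1), use the same clopen sets. For (C2), use the same node, noting that $\theta$ and $\theta'$ vanish at the same nodes. For (C3), let $k\prec\theta(u)$. If $\theta'(u)=\theta(u)$, use the same $k$. Otherwise both tags lie in $[\varepsilon+1,\infty_{\varepsilon+1}]$. Then $k\le\infty_{\varepsilon}$, so $k'=r_\varepsilon k$ is an ordinal at most $\varepsilon$. Hence $k'\prec\theta'(u)$, and we use (C3) with $k'$.
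\end{proof}

\subsection{Small sheaves}

\begin{definition}
A presheaf $A$ is \emph{$\delta$-supported} if the restriction $A(r_\delta p)\to A(p)$ is an equivalence for every $p$. It is \emph{$n$-small} if it is $\delta$-supported for some $\delta<\kappa_n$ and all its values are essentially $\kappa_n$-small spaces.
\end{definition}

A $\delta$-supported presheaf is $\varepsilon$-supported for all $\varepsilon\ge\delta$. Since $\kappa_n$ is inaccessible, $n$-small presheaves are closed under limits and colimits of size less than $\kappa_n$. The presheaf represented by an element of $\PP_\delta$ is $\delta$-supported.

\begin{proposition}\label{prop:sheafify}
The sheafification of an $n$-small presheaf is $n$-small.
\end{proposition}
\begin{proof}
We use the plus construction~\cite[6.2.2.9--6.2.2.14]{HTT}. This is a natural map $A\to A^\dagger$, inverted by sheafification, where $A^\dagger(p)$ is the colimit of $A(J)$ over the covering sieves $J$ of $p$. The sieves are directed by reverse inclusion, and we may restrict to the finitely generated ones.

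We first show that $\omega$ iterations suffice. Let $J$ be a finitely generated covering sieve of $p$. On the down-set $\dn p$, the map $A\to A^\dagger$ factors through the presheaf $A^J(q)=A(J\cap\dn q)$. The map $A^J(p)\to A^J(J)$ is an equivalence, both sides being $A(J)$. Let $B$ be the colimit of $A\to A^\dagger\to A^{\dagger\dagger}\to\cdots$. On $\dn p$ it is also the colimit of $A^J\to(A^\dagger)^J\to\cdots$, so $B(p)\to B(J)$ is an equivalence by (\ref{eq:cube}). Hence $B$ is a sheaf, and is the sheafification of $A$.

It remains to show that $A^\dagger$ is $n$-small when $A$ is. Let $A$ be $\delta$-supported, with $\delta<\kappa_n$. Let $K(p)$ be the set of down-sets that cover $p$ and are generated by finitely many elements of $\PP_\delta$ below $r_\delta p$, ordered by reverse inclusion. For $J$ as above, let $J^\delta\supseteq J$ be the down-set generated by $r_\delta J$. Then $J^\delta\in K(p)$. Since $r_\delta$ preserves meets, $A(J^\delta)\to A(J)$ is an equivalence by (\ref{eq:cube}).

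The monotone map $J\mapsto J^\delta$ has the section $Q\mapsto Q\cap\dn p$, because $r_\delta(q\wedge p)=q$ for $q\in\PP_\delta$ below $r_\delta p$. A monotone surjection between directed posets is cofinal. The restrictions $A(Q)\to A(Q\cap\dn p)$ therefore induce an equivalence
\begin{equation}\label{eq:plus}
\operatorname*{colim}_{Q\in K(p)}A(Q)\;\simeq\;A^\dagger(p).
\end{equation}
As $K(p)$ has fewer than $\kappa_n$ elements, $A^\dagger(p)$ is $\kappa_n$-small. Lemma~\ref{lem:retag} gives $K(p)=K(r_{\delta+\omega}p)$, and the equivalences (\ref{eq:plus}) for these two conditions commute with restriction. So $A^\dagger$ is $(\delta+\omega)$-supported.
\end{proof}

\begin{lemma}\label{lem:closure}
The following hold in $\EE$.
\begin{enumerate}
\item The $n$-small sheaves are closed under limits and colimits of size less than $\kappa_n$.
\item If $B\to A\to\Gamma$ are maps of $n$-small sheaves, the dependent product of $B$ along $A\to\Gamma$ is $n$-small.
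\item If $A$ is $n$-small, there is a regular $\mu<\kappa_n$ such that $A\times\rep p$ is $\mu$-compact for all $p$.
\item If $B\to A\to\Gamma$ are maps of $n$-small sheaves, their W-type over $\Gamma$ is $n$-small.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), limits are computed in presheaves, and colimits are sheafified colimits of presheaves. So Proposition~\ref{prop:sheafify} applies.

For the other parts, choose $\delta<\kappa_n$ supporting the given sheaves. The map $r_\delta:\PP\to\PP_\delta$ is left adjoint to the inclusion. Precomposition with it identifies presheaves on $\PP_\delta$ with $\delta$-supported presheaves on $\PP$, and preserves colimits and representables. Its left adjoint is left exact, because $r_\delta$ preserves finite meets.

The inclusion of a left exact localisation preserves dependent products. This applies both to sheaves and to $\delta$-supported presheaves. The dependent product in (2) is therefore $\delta$-supported, and can be computed in presheaves on $\PP_\delta$. Its values are $\kappa_n$-small, since $|\PP_\delta|<\kappa_n$ and $\kappa_n$ is inaccessible.

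For (3), the same identification writes $A$ as a colimit of objects $\rep q$, over a diagram of size less than some regular $\mu<\kappa_n$. Then $A\times\rep p$ is a colimit of the compact objects $\rep{q\wedge p}$ over the same shape.

For (4), every map $\rep p\to A$ factors through $\rep{r_\delta p}$. Up to homotopy there are fewer than $\kappa_n$ maps $\rep q\to A$ with $q\in\PP_\delta$, and the pullback of $B$ along each of them is $n$-small. By (3) there is a single regular $\mu<\kappa_n$ such that the pullback of $B$ along every map $\rep p\to A$ is $\mu$-compact. Consequently the polynomial endofunctor of $\EE/\Gamma$ given by $B\to A$ preserves $\mu$-filtered colimits. Its initial algebra is thus the colimit of the first $\mu$ iterates on the initial object. This construction is stable under pullback, and its result is $n$-small by (1) and (2).
\end{proof}

\subsection{A model of \HoTT}

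We start from the standard interpretation of type theory in $\EE$.

\begin{theorem}[\cite{Shu19}, with {\cite[Theorem~3.21]{Ste19}}]\label{thm:shulman}
Every Grothendieck $\infty$-topos is presented by a model category that interprets Martin-L\"of type theory with $\Pi$, $\Sigma$, identity, unit and finite sum types, natural numbers and function extensionality. Any sufficiently large inaccessible cardinals $\lambda_0<\lambda_1<\cdots$ give a hierarchy of strict univalent universes $\Vn_n$ closed under these type formers, such that $\El\to\Vn_n$ classifies the relatively $\lambda_n$-compact maps.
\end{theorem}

Apply this to $\EE$, with $\lambda_0>\kappa_\omega$ so large that $\Vn_0$ classifies all monomorphisms and, for every $n$, all maps between $n$-small sheaves. These universes satisfy resizing, and we will cut them down. Call a subobject $Z$ of $\Vn_n$ a \emph{piece} if both $Z$ and the restriction of $\El$ to $Z$ are $n$-small sheaves.

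\begin{lemma}\label{lem:piece}
If $A\to\Gamma$ is a map of $n$-small sheaves, then the image of its classifying map $\Gamma\to\Vn_n$ is a piece.
\end{lemma}
\begin{proof}
By univalence, $\Gamma\times_{\Vn_n}\Gamma$ is the object of equivalences between the two pullbacks of $A$ to $\Gamma\times\Gamma$. This object is built from finite limits and dependent products, so it is $n$-small. Hence so are all terms of the \v{C}ech nerve of $\Gamma\to\Vn_n$. The image is the colimit of this nerve, and the restriction of $\El$ to the image is the colimit of the pullbacks of $A$ to the nerve. Both are $n$-small by Lemma~\ref{lem:closure}(1).
\end{proof}

Applied to a coproduct, the lemma shows that a union of fewer than $\kappa_n$ pieces is a piece. Define $\Un_n\subseteq\Vn_n$ as the union of all pieces. This is a $\kappa_n$-filtered colimit, so every map from a $\kappa_n$-compact object to $\Un_n$ factors through a piece.

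\begin{proposition}\label{prop:model}
The objects $\Un_n$ are the universes of a model of \HoTT.
\end{proposition}
\begin{proof}
Consider $\Sigma$, $\Pi$ and W-types. We must show that their classifying maps, defined on the context $\Sigma A:\Un_n.\,(\El\,A\to\Un_n)$, factor through the subobject $\Un_n$. It suffices to check this on each section $(A,B)$ of the context over an object $\rep p$.

The map $A$ factors through a piece $Z$. If $Z$ is $\delta$-supported, with $\delta<\kappa_n$, then $A$ extends to $\rep{r_\delta p}$. So $\El\,A$ is the product of $\rep p$ with an $n$-small sheaf, and is $\kappa_n$-compact by Lemma~\ref{lem:closure}(3). After enlarging $Z$, the map $B$ therefore factors through $Z$ too. Thus $(A,B)$ factors through
\[
\Gamma=\Sigma A:Z.\,(\El\,A\to Z).
\]
By Lemma~\ref{lem:closure}, the sheaf $\Gamma$ is $n$-small, and so are the $\Sigma$, $\Pi$ and W-types of the generic families over it. By Lemma~\ref{lem:piece} they are classified in $\Un_n$.

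For identity types, sums and pushouts, use in the same way the $n$-small contexts
\[
\Sigma A:Z.\,\El\,A\times\El\,A,\qquad Z\times Z,\qquad\Sigma A\,B\,C:Z.\,(\El\,A\to\El\,B)\times(\El\,A\to\El\,C).
\]
The W-types and pushouts of $\EE$ are stable under pullback, so they satisfy their universal properties internally. The sheaves $0$, $1$ and $\mathbb N$ are $n$-small by Lemma~\ref{lem:closure}(1).

A piece is determined by the map of $n$-small sheaves that it classifies, so there are at most $\kappa_n$ pieces. Hence $\Un_n$ and the restriction of $\El$ to it are $(n+1)$-small. By Lemma~\ref{lem:piece}, $\Un_{n+1}$ contains $\Un_n$ and all of its types.

Finally, to obtain strict universes, choose a family of propositions $\mathsf{small}_n:\Vn_n\to\Vn_n$ classifying the monomorphism $\Un_n\to\Vn_n$. Interpret the $n$th universe as $\Sigma A:\Vn_n.\,\mathsf{small}_n\,A$, decoding through the first projection. Its codes are those of $\Vn_n$, paired with the proofs of smallness obtained above. It is univalent because it is a subtype of a univalent universe.
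\end{proof}

\subsection{Failure of bisimilarity to be small}

In the model, $2^*$ and $2$ are constant sheaves. By (C1), each $\rep{t(u)}$ is a complemented subobject of $1$. The nodes of the $n$th tree therefore define a decidable set of words $T_n:2^*\to2$.

To reason about it we use points. A \emph{point} is a pair $(T,x)$, where $T\subseteq\Nd$ and each $x(u)$ is an initial segment of $L_u$ containing $0$, such that
\begin{itemize}
\item[(P1)] if $x(u)\ne\{0\}$, then $u\in T$;
\item[(P2)] if $k\prec l\in x(u)$, then $k\in x(u0)$ or $k\in x(u1)$.
\end{itemize}
It \emph{satisfies} $(b,\theta)$ if $T\in b$ and $\theta(u)\in x(u)$ for all $u$. By induction on the number of steps, if a point satisfies $p$ and $Q$ covers $p$, then the point satisfies a member of $Q$.

Moreover, if the empty set does not cover $p$, then some point satisfies $p$. To see this, take a maximal filter of $\PP$ that contains $p$ and has no member covered by the empty set. Since basic covers are finite, the filter meets every basic cover of each of its members. Its clopen sets thus form an ultrafilter, which determines $T$, and we put $x(u)=\{k\mid s(u,k)\text{ is in the filter}\}$.

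\begin{proposition}\label{prop:fail}
For every $n$, the type stating that there is a greatest $\Un_n$-small set pruned in $T_n$ is empty in the model.
\end{proposition}
\begin{proof}
Otherwise there is such a greatest set $G$ over some $\rep p$, where $p$ is not covered by the empty set. We identify words with nodes of the $n$th tree. We regard each $G\,v$ as a subobject of $\rep p$, and hence as a down-set of $\PP$. Since $G$ is pruned, we have:
\begin{itemize}
\item[$(*)$] If a point $(T,x)$ satisfies a member of $G\,v$, then $v\in T$ and the point satisfies a member of $G(v0)$ or of $G(v1)$.
\end{itemize}
We first use smallness and maximality to show that an ordinal tag forces membership in $G$. We then show that this contradicts $(*)$.

Each of the countably many maps $\rep p\to\Un_n$ classifying the $G\,v$ factors through a piece. As in the proof of Proposition~\ref{prop:model}, it follows that $G\,v=\rep p\times A_v$ for $n$-small sheaves $A_v$. Choose $\delta<\kappa_n$ supporting all of them. Put $S\,v=\rep{s(v,\infty_\delta)}$. These sheaves are $n$-small by Proposition~\ref{prop:sheafify}, because $s(v,\infty_\delta)\in\PP_{\delta+1}$. By (C2), and by (C3) with $\infty_\delta\prec\infty_\delta$, the family $S$ is pruned in $T_n$. Hence $p\wedge s(v,\infty_\delta)\in G\,v$. The conditions $p\wedge s(v,\infty_\delta)$ and $p\wedge s(v,\delta)$ have the same image under $r_\delta$, so $A_v$ takes equivalent values on them. Therefore
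\begin{equation}\label{eq:ordinal}
p\wedge s(v,\delta)\in G\,v\qquad\text{for all }v.
\end{equation}

Choose a point satisfying $p$, and choose $h\ge1$ such that $p$ depends only on nodes of depth less than $h$. Add every node $u$ of depth at least $h$ to the set of nodes of this point, and give it the full segment $L_u$. The result is a point $(T^*,x^*)$ that still satisfies $p$.

Consider triples $(v,q,\beta)$ with the following properties: $v$ has depth at least $h$; the condition $q$ lies in $G\,v$ and is satisfied by $(T^*,x^*)$; and the tags of $q$ at $v$ and all its descendants are at most the ordinal $\beta<\kappa_n$. By (\ref{eq:ordinal}), such triples exist with $\beta=\delta$. Take one with $\beta$ least. Choose $h'$ greater than the depth of $v$ such that $q$ depends only on nodes of depth less than $h'$.

Define $(T,x)$ by changing $(T^*,x^*)$ only at the nodes $u$ of the subtree rooted at $v$:
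\begin{itemize}
\item if $u$ has depth less than $h'$, put $x(u)=[0,\beta]$;
\item if $u$ has depth at least $h'$ and $\beta>0$, put $x(u)=[0,\beta)$;
\item if $u$ has depth at least $h'$ and $\beta=0$, put $x(u)=\{0\}$ and remove $u$ from $T^*$.
\end{itemize}
Condition (P1) is clear. Condition (P2) holds in the subtree because $k\prec l\le\beta$ implies $k<\beta$. It holds at the parent of $v$ because the sibling of $v$ still has the full segment. So $(T,x)$ is a point, and it satisfies $q$ by the choice of $h'$.

Applying $(*)$ repeatedly, we find a descendant $w\in T$ of $v$ of depth $h'$, and a condition $q'\in G\,w$ satisfied by $(T,x)$. If $\beta=0$, this is impossible, since $w$ was removed. If $\beta>0$, then $T=T^*$ and $x(u)\subseteq x^*(u)$ for all $u$, so $(T^*,x^*)$ satisfies $q'$. The tags of $q'$ at $w$ and its descendants are less than $\beta$, and only finitely many are nonzero. They therefore have a maximum $\beta'<\beta$. The triple $(w,q',\beta')$ contradicts the minimality of $\beta$.
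\end{proof}

\begin{theorem}\label{thm:model}
There is a model of \HoTT\ in which the following hold for every $n$.
\begin{enumerate}
\item Some binary system with decidable equality has no greatest $\Un_n$-small propositional bisimulation.
\item No functor $\Un_n\to\Un_n$ with unordered pairs has a final coalgebra. In particular, this applies to $\Pfin$, to $\Pfin(A\times-)$ for pointed $A$, and to finite bags.
\item The restricted powerset $\Pow_{\Un_n}$ has no final coalgebra in any universe.
\end{enumerate}
\end{theorem}
\begin{proof}
Take the model of Proposition~\ref{prop:model}. Part (1) holds for $X_{T_n}$ by Propositions~\ref{prop:pruned} and~\ref{prop:fail}. Parts (2) and (3) follow by Proposition~\ref{prop:greatest} and Example~\ref{ex:pairs}.
\end{proof}

\begin{corollary}
The existence of a final coalgebra for $\Pfin$ is independent of \HoTT, and so is the existence of one for $\Pow_\Un$.
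\end{corollary}
\begin{proof}
Neither is provable, by Theorem~\ref{thm:model}. The first follows from the axiom of choice~\cite{Vel21} and the second from resizing~\cite{GSV26}, and both of these hold in the simplicial set model.
\end{proof}

\section{Conclusion and future work}
\label{sec:conclusion}

Bisimilarity is equivalent to path equality on every final coalgebra, and guarded recursion is not needed to prove it. Some principle beyond \HoTT, such as clocks, resizing or choice, is however needed to construct the type of finitely branching processes.

The negative result is proved for the theory of Section~\ref{sec:hott}. We have not proved it for cubical type theory, which would require a cubical presentation of the model, nor for general schemas of higher inductive types. It would also be interesting to know whether the converse of Proposition~\ref{prop:greatest} holds for $\Pfin$, that is, whether smallness of bisimilarity is the only obstruction to the existence of its final coalgebra.

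\end{document}
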